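# A short proof of the Benkart–Kang–Kashiwara theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Benkart, Kang and Kashiwara proved that the irreducible polynomial representations of $U_q(\mathfrak{gl}(m|n))$, and their one-dimensional twists, have polarizable crystal bases indexed by semistandard hook tableaux. We give a short proof. The only theorem about crystal bases that it uses is the tensor product rule for $U_q(\mathfrak{sl}_2)$. One orthogonality relation between adjacent rows shows that an explicit submodule of tensor space is supported, at $q=0$, on semistandard tableaux. A dimension count shows that all of them occur.

## 1. Introduction

**Previous results.** Berele and Regev [BR] showed that the irreducible summands of tensor powers of the natural $\mathfrak{gl}(m|n)$-module have bases indexed by semistandard hook tableaux. For $U_q(\mathfrak{gl}_m)$, the description of modules at $q=0$ by tableaux is due to Date, Jimbo and Miwa [DJM] and to Kashiwara and Nakashima [KN]. The super case, stated in §2, is the main theorem of Benkart, Kang and Kashiwara [BKK, Theorem 5.1].

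Later work on Kac modules [Kw] and on the negative half of the algebra [C, JKU] builds on that theorem. I know of no earlier proof simpler than the original, which has the following ingredients:

1. the connectedness of the tableau crystal, which is delicate because of "fake" highest weight vectors [BKK, §4.3];
2. Knuth relations and bumping, to decompose a tensor product of crystals [BKK, §§4.4–4.5];
3. Yamane's PBW theorem and a formula for lowest weights [BKK, §§3.3, 4.2];
4. the crystal base theory of $U_q(\mathfrak{gl}_m)$ and $U_q(\mathfrak{gl}_n)$;
5. a matching of highest and lowest weight vectors, followed by a three-step induction to exclude summands that carry two tableau crystals [BKK, §§5.2–5.3].

**What is new.** We prove the full theorem without any of these five ingredients. We also use no Hecke algebra, no Schur–Weyl or Howe duality, no specialization at $q=1$, and no theorem from [BR].

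For each shape $\mu$ we define a submodule $W_\mu$ of tensor space by linear equations. There are then three steps.

* At $q=0$, the module $W_\mu$ lies in the span of the semistandard tableaux of shape $\mu$ (§4). This is the main new step, and it is a comparison of powers of $q$ in one equation.
* Every irreducible summand of tensor space is isomorphic to some $W_\mu$ and has the expected highest weight (§5).
* Computing $\dim(W_\mu\otimes V)$ shows that the inclusion in the first step is an equality (§6).

Pieri's rule, and the stability of semistandard tableaux under the Kashiwara operators, come out as consequences.

**Borrowed ideas.** Complete reducibility via a polarization, and induction by tensoring with $V$, are from [BKK]. We reprove what we need. The definition of $W_\mu$ is modelled on James's kernel intersection description of Specht modules [J]; see also [DJ]. Leclerc and Thibon [LT] used crystal bases to determine quantum straightening at $q=0$, and we argue in the opposite direction. The counting identity in §6 is classical, and we prove it by the operator method of Stanley [S] and Fomin [F].

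## 2. Definitions and statement

We follow [BKK], except that we number the letters $1,\dots,N$, where $N=m+n$ and $m,n\ge1$. Their odd simple root $0$ is our $m$.

### The algebra

A letter $a$ is *even* if $a\le m$, and *odd* otherwise. Accordingly put $|a|=0$ or $1$, and $q_a=q$ or $q^{-1}$. Weights are written $\lambda=\sum\lambda_a\epsilon_a$ with $\lambda_a\in\mathbb Z$. For $1\le i<N$ put $\alpha_i=\epsilon_i-\epsilon_{i+1}$ and
$$\langle h_i,\lambda\rangle=\lambda_i-\lambda_{i+1}\quad(i\ne m),\qquad \langle h_m,\lambda\rangle=\lambda_m+\lambda_{m+1}.$$

The $\mathbb Q(q)$-algebra $U=U_q(\mathfrak{gl}(m|n))$ is generated by Cartan elements $q^h$, elements $e_i,f_i$ of weights $\pm\alpha_i$, and a parity involution $\sigma$. The involution anticommutes with $e_m,f_m$ and commutes with the other generators. The Cartan element $t_i$ acts in weight $\lambda$ by $q_i^{\langle h_i,\lambda\rangle}$. The supercommutator of $e_i$ and $f_j$ is $\delta_{ij}(t_i-t_i^{-1})/(q_i-q_i^{-1})$. We will not need the relations of Serre type.

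Put $\sigma_m=\sigma$, and $\sigma_i=1$ for $i\ne m$. The elements $q^h$ and $\sigma$ are grouplike, and
$$\Delta e_i=e_i\otimes t_i^{-1}+\sigma_i\otimes e_i,\qquad \Delta f_i=f_i\otimes1+\sigma_it_i\otimes f_i.$$

The anti-involution $\eta$ fixes $q^h$ and $\sigma$, and
$$\eta(e_i)=q_if_it_i^{-1},\qquad \eta(f_i)=q_i^{-1}t_ie_i.$$
A *polarization* of a module is a symmetric bilinear form with $(xu,v)=(u,\eta(x)v)$ for all $x\in U$.

A vector is *singular* if every $e_i$ kills it. We write $V(\lambda)$ for the irreducible module generated by a $\sigma$-fixed singular vector of weight $\lambda$.

### Crystal bases

A finite-dimensional weight module $M$ lies in $\mathcal O_{\rm int}$ if $\langle h_m,\lambda\rangle\ge0$ for all its weights, and $e_m,f_m$ kill $M_\lambda$ whenever $\langle h_m,\lambda\rangle=0$.

The Kashiwara operators on $M$ are defined as follows. First, $\tilde f_m=f_m$ and $\tilde e_m=\eta(f_m)$. For $i\ne m$, take a weight vector $u$ with $e_iu=0$, put $l=\langle h_i,\operatorname{wt}u\rangle$, and set
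$$u_r=f_i^{(r)}u\quad(i<m),\qquad u_r=q^{r(l-r)}f_i^{(r)}u\quad(i>m),$$
where $f_i^{(r)}=f_i^r/[r]!$. Such vectors span $M$, and $\tilde f_iu_r=u_{r+1}$, $\tilde e_iu_r=u_{r-1}$, with $u_{-1}=0$. These operators preserve every submodule.

Let $A\subset\mathbb Q(q)$ be the ring of functions regular at $q=0$. A *crystal base* of $M$ is a pair $(L,B)$ with the following properties.

* $L$ is a free $A$-submodule spanning $M$. It is the sum of its weight spaces and is stable under $\sigma$, $\tilde e_i$ and $\tilde f_i$.
* $B=B^\bullet\cup(-B^\bullet)$, where $B^\bullet$ is a $\mathbb Q$-basis of $L/qL$ consisting of weight vectors that are eigenvectors of $\sigma$.
* $\tilde e_i$ and $\tilde f_i$ map $B$ into $B\cup\{0\}$. For $b,b'\in B$, we have $\tilde f_ib=b'$ if and only if $\tilde e_ib'=b$.

Its *crystal* is $B/\{\pm1\}$ with these operators. The base is *polarizable* if some polarization satisfies $(L,L)\subset A$ and makes $B^\bullet$ orthonormal at $q=0$.

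### Words and tableaux

The vector representation $V$ has the letters as a basis. The letter $a$ has weight $\epsilon_a$ and $\sigma$-eigenvalue $(-1)^{|a|}$. The operator $f_i$ sends the letter $i$ to $i+1$, the operator $e_i$ sends $i+1$ to $i$, and each kills all other letters. Thus $V^{\otimes k}$ has the words of length $k$ as a basis.

The crystal operators on words are given by the following rules. The result is $0$ if there is no letter to change.

* **(a)** For $i<m$, ignore all letters except $i$ and $i+1$, and repeatedly cancel an $i$ that is immediately followed by an $i+1$, together with that $i+1$. Then $\tilde f_i$ changes the first remaining $i$ to $i+1$, and $\tilde e_i$ changes the last remaining $i+1$ to $i$.
* **(b)** For $i>m$, apply the same rule to the word read backwards.
* **(c)** For $i=m$, find the first letter equal to $m$ or $m+1$. If it is $m$, then $\tilde f_m$ changes it to $m+1$. If it is $m+1$, then $\tilde e_m$ changes it to $m$.

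A tableau is *semistandard* if its rows and columns weakly increase, no odd letter repeats in a row, and no even letter repeats in a column. Let $B(\mu)$ be the set of semistandard tableaux whose shape is the partition $\mu$.

We identify a tableau with the word obtained by reading each row from right to left, starting with the top row. This defines the crystal operators on $B(\mu)$. It is the "Arabic reading" of [BKK]. The other readings allowed there give the same operators; see the appendix.

In a semistandard tableau an even letter $a$ can occur only in the first $a$ rows. So $B(\mu)$ is empty unless $\mu_{m+1}\le n$, in which case $\mu$ is called a *hook partition*. For a hook partition, define $H_\mu\in B(\mu)$ by filling row $j$ with $j$ for $j\le m$, and the rest of column $c$ with $m+c$. Let $\mu^\natural$ be its weight.

### The theorem

Put $\delta=\sum_a(-1)^{|a|}\epsilon_a$, so that $\langle h_i,\delta\rangle=0$ for all $i$. Let $\widetilde P$ be the set of weights $\lambda$ such that $\langle h_i,\lambda\rangle\ge0$ for all $i$, and
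$$\lambda_m+\lambda_{m+r+1}\ge r\quad\text{whenever }1\le r<n\text{ and }\lambda_{m+r}>\lambda_{m+r+1}.$$

> **Theorem** (Benkart–Kang–Kashiwara). Every $\lambda\in\widetilde P$ can be written as $\mu^\natural+s\delta$, with $\mu$ a hook partition and $s\in\mathbb Z$. For any such expression, $V(\lambda)$ lies in $\mathcal O_{\rm int}$ and has a polarizable crystal base whose crystal is $B(\mu)$, with weights shifted by $s\delta$.

When $s=0$, the diagram of $\mu$ is called $Y_\lambda$ in [BKK]. The arXiv version of [BKK] describes the set of all $\mu^\natural$ as $\widetilde P^+=\widetilde P\cap\mathbb Z_{\ge0}^N$. That set is slightly too large: for $m=n=1$ it contains $\epsilon_2$, for which there is no $Y_\lambda$. The statement above covers those weights too.

## 3. Tensor space

Give $V^{\otimes k}$ the bilinear form for which the words are orthonormal, and let $L$ be their $A$-span. Write $v(w)$ for the coefficient of a word $w$ in a tensor $v$. The generators act by
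$$e_i=\sum_{p=1}^k\sigma_i^{\otimes(p-1)}\otimes e_i\otimes(t_i^{-1})^{\otimes(k-p)},\qquad f_i=\sum_{p=1}^k(\sigma_it_i)^{\otimes(p-1)}\otimes f_i\otimes1^{\otimes(k-p)}.\tag{1}$$
Here $t_i$ multiplies the letter $i$ by $q_i$, multiplies $i+1$ by $q_{i+1}^{-1}$, and fixes the other letters.

We quote one theorem.

**Tensor product rule** ([K, Theorem 1], for $\mathfrak{sl}_2$). *Give $U_q(\mathfrak{sl}_2)$ the coproduct $\Delta e=e\otimes t^{-1}+1\otimes e$, $\Delta f=f\otimes1+t\otimes f$, and define Kashiwara operators using the strings $f^{(r)}u$. The tensor product of crystal bases of two finite-dimensional weight modules is a crystal base. The operator $\tilde f$ acts on the first factor of $b_1\otimes b_2$ if*
$$\max\{r:\tilde f^rb_1\ne0\}>\max\{r:\tilde e^rb_2\ne0\},$$
*and on the second factor otherwise.*

**Lemma 1.** *The module $V^{\otimes k}$ lies in $\mathcal O_{\rm int}$, the form is a polarization, and $(L,\pm\{\text{words}\})$ is a crystal base. Up to sign, its operators are given by (a)–(c).*

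*Proof.* The number $\langle h_m,\operatorname{wt}w\rangle$ counts the letters $m$ and $m+1$ in $w$. This gives the first claim. On $V$, the elements $\eta(e_i)$ and $\eta(f_i)$ act as $f_i$ and $e_i$, so the form on $V$ is a polarization. This passes to $V^{\otimes k}$ because $\Delta\eta=(\eta\otimes\eta)\Delta$ on the generators.

It remains to treat the Kashiwara operators, one $i$ at a time. For $i<m$, iterating the tensor product rule gives (a).

For $i>m$, put $E=\eta(f_i)$, $F=\eta(e_i)$ and $K=t_i^{-1}$. These satisfy the relations of $U_q(\mathfrak{sl}_2)$, and
$$\Delta E=E\otimes1+K^{-1}\otimes E,\qquad \Delta F=F\otimes K+1\otimes F.$$
This is the coproduct in the tensor product rule with the factors reversed. Moreover $\ker E=\ker e_i$, and $F=q^{-1}f_iK$ gives $F^{(r)}u=q^{r(l-r)}f_i^{(r)}u$. So $\tilde e_i,\tilde f_i$ are the ordinary Kashiwara operators for $E,F,K$, and we obtain (b).

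For $i=m$, the operator $t_m$ multiplies both $m$ and $m+1$ by $q$. By (1), $f_m$ preserves $L$ and acts modulo $q$ by (c), up to sign. The operator $\tilde e_m$ is its transpose. ∎

A sum of nonzero squares in $\mathbb Q(q)$ is nonzero. Hence $V^{\otimes k}=M\oplus M^\perp$ for every subspace $M$. If $M$ is a submodule, so is $M^\perp$. Thus **$V^{\otimes k}$ is completely reducible, and orthogonal projection onto a submodule is $U$-linear.**

For $v\in L$, let $\bar v$ be its image in $L/qL$. For a subspace $M$, let $\overline M$ be the image of $M\cap L$. Since $A$ is a principal ideal domain and $L/(M\cap L)$ is torsion-free, $M\cap L$ is a direct summand of $L$. Therefore
$$\overline M=(M\cap L)/q(M\cap L),\qquad \dim_{\mathbb Q}\overline M=\dim M.\tag{2}$$

**Lemma 2.** *Let $M\subset V^{\otimes k}$ be a submodule such that $\overline M$ is spanned by a set $C$ of words. Then $(M\cap L,\pm C)$ is a polarizable crystal base of $M$, with crystal operators (a)–(c).*

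*Proof.* The weight projections, $\sigma$, and the Kashiwara operators preserve both $M$ and $L$. A Kashiwara operator therefore sends a word of $C$ either to $0$ or, up to sign, to a word lying in $\overline M$. Such a word belongs to $C$. All other conditions are inherited from Lemma 1. ∎

It now suffices to find an irreducible submodule of highest weight $\mu^\natural$ whose reduction is $\mathbb QB(\mu)$.

## 4. Only semistandard tableaux survive at $q=0$

### Symmetric tensors

Let $S^2\subset V^{\otimes2}$ be spanned by the words $aa$ with $a$ even, and the vectors
$$s_{ab}=ba+(-1)^{|a|}q\,ab\qquad(a<b).$$

This is a submodule. To check this, put $j=i+1$ and use (1). For $c<i$, the operators $f_i,e_i$ send $s_{ci}$ and $s_{cj}$ to one another. For $c>j$ they do the same to $s_{ic}$ and $s_{jc}$, with a minus sign if $i=m$. The only other actions that can be nonzero are
$$f_i(ii)=s_{ij}\quad(i\text{ even}),\qquad e_i(jj)=s_{ij}\quad(j\text{ even}),$$
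$$e_is_{ij}=\bigl(q_i^{-1}+(-1)^{|i|}q\bigr)\,ii,\qquad f_is_{ij}=\pm\bigl(q_j^{-1}+(-1)^{|j|}q\bigr)\,jj.$$
The last two vanish when $i$, respectively $j$, is odd.

Put $S^0=\mathbb Q(q)$ and $S^1=V$. For $r\ge2$, let $S^r$ be the submodule $\bigcap_pV^{\otimes p}\otimes S^2\otimes V^{\otimes(r-p-2)}$. Explicitly, $v\in S^r$ if and only if
$$v(\cdots ab\cdots)=(-1)^{|a|}q\,v(\cdots ba\cdots)\quad(a<b),\qquad v(\cdots aa\cdots)=0\quad(a\text{ odd}).\tag{3}$$

Call a multiset of letters a *row* if it has no repeated odd letter. By (3), $S^r$ has a basis indexed by the rows $Z$ of size $r$:
$$s_Z=\sum_{w}\Bigl(\prod_{p<p',\ w_p<w_{p'}}(-1)^{|w_p|}q\Bigr)\,w,$$
where $w$ runs over the distinct arrangements of $Z$. These vectors are mutually orthogonal. Modulo $q$, the vector $s_Z$ is the decreasing arrangement of $Z$, so $(s_Z,s_Z)\in1+qA$. Grouping the words by their last letter, or by their first, gives
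$$s_Z=\sum_{c}\pm q^{\#\{z\in Z:\,z<c\}}\,s_{Z-c}\otimes c=\sum_{c}\pm q^{\#\{z\in Z:\,z>c\}}\,c\otimes s_{Z-c}.\tag{4}$$
Here $Z$ is nonempty and $c$ runs over its distinct letters. Elements of rows are always counted with multiplicity.

### The modules $W_\mu$

A *shape* is a $k$-tuple $\mu$ of nonnegative integers with sum $k$. Order the shapes lexicographically. Regard partitions of $k$ as shapes by appending zeros, and put $B(\mu)=\varnothing$ if $\mu$ is not a partition. Define submodules of $V^{\otimes k}$ by
$$S^\mu=S^{\mu_1}\otimes\cdots\otimes S^{\mu_k},\qquad W_\mu=\{v\in S^\mu:\ v\perp S^\nu\text{ for all }\nu>\mu\}.$$

A *filling* of shape $\mu$ is a sequence $T=(T_1,\dots,T_k)$ of rows of sizes $\mu_1,\dots,\mu_k$. As with tableaux, identify $T$ with the word that lists each row in decreasing order, starting with $T_1$. Put $s_T=s_{T_1}\otimes\cdots\otimes s_{T_k}$. Then $\bar s_T=T$, and every $v\in S^\mu$ satisfies
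$$v=\sum_Tv(T)\,s_T.\tag{5}$$

**Proposition 3.** *For every shape $\mu$ we have $\overline{W_\mu}\subset\mathbb QB(\mu)$. In particular, $\dim W_\mu\le|B(\mu)|$.*

*Proof.* Write $a\lhd b$ if $a<b$, or if $a=b$ is odd. This is the condition for $a$ to stand directly above $b$ in a semistandard tableau.

Fix $j$. For a filling $T$ with rows $X=T_j$ and $Y=T_{j+1}$, put
$$D_T(c)=\#\{x\in X:x\lhd c\}-\#\{y\in Y:y\le c\}\qquad(0\le c\le N).$$
Thus $D_T(0)=0$, and every letter $c$ satisfies
$$D_T(c-1)\le\#\{x\in X:x<c\}-\#\{y\in Y:y<c\}.\tag{6}$$

Call $T$ *bad* if $D_T$ takes a negative value. Suppose $T$ is not bad, and let $y$ be the $r$-th smallest entry of $Y$. Then $D_T(y)\ge0$ shows that the $r$-th smallest entry $x$ of $X$ exists and satisfies $x\lhd y$. So a filling that is not bad for any $j$ is a semistandard tableau.

By (5), it therefore suffices to prove that $v(T)\in qA$ whenever $v\in W_\mu\cap L$ and $T$ is bad. Suppose this fails for $v$. Among the bad $T$ with $v(T)\notin qA$, choose one for which the sum of the entries of $Y$ is least. Let $d$ be the least point at which $D_T$ attains its minimum.

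*Step 1: move $d$ up one row.* We have $d\ge1$ and $D_T(d)<D_T(d-1)$. By (6), this forces $d\in Y$, and it forces $d\notin X$ if $d$ is odd. Hence $X'=X+d$ and $Y'=Y-d$ are rows. Replacing $X,Y$ by $X',Y'$ gives a filling $T'$ whose shape is greater than $\mu$. Therefore $(v,s_{T'})=0$.

*Step 2: expand this equation.* For each letter $c\in X'$ such that $Y'+c$ is a row, let $T^c$ be obtained from $T'$ by moving $c$ from row $j$ down to row $j+1$. In particular $T^d=T$.

Apply the first formula in (4) to $s_{X'}$, and the second to row $j+1$ of a filling $R$ of shape $\mu$. This shows that $(s_R,s_{T'})=0$ unless $R$ is one of the $T^c$. It also shows that $(s_{T^c},s_{T'})$ is a unit of $A$ times $q$ to the power
$$\#\{x\in X':x<c\}+\#\{y\in Y':y>c\}=D_{T^c}(c)+|Y|.$$
Using (5) and dividing by $q^{|Y|}$, we obtain
$$\sum_c\gamma_c\,q^{D_{T^c}(c)}\,v(T^c)=0,\qquad\gamma_c\in A^\times.\tag{7}$$

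*Step 3: compare exponents.* Let $c\ne d$ occur in (7), and put
$$g=\#\{x\in X:x<c\}-\#\{y\in Y:y\le c\}.$$
If $c$ is even, then $g=D_T(c)$. If $c$ is odd, then $c\notin Y$, so $g\ge D_T(c-1)$ by (6). In both cases the choice of $d$ gives $g\ge D_T(d)$, with strict inequality if $c<d$.

The filling $T^c$ arises from $T$ by exchanging $c\in X$ with $d\in Y$. Hence
$$D_{T^c}(c)=\begin{cases}g+1>D_T(d)&\text{if }c>d,\\ g-1\ge D_T(d)&\text{if }c<d.\end{cases}$$

The term $c=d$ of (7) has order exactly $D_T(d)$ at $q=0$, and its leading coefficient must cancel. So there is a letter $c<d$ with $D_{T^c}(c)=D_T(d)<0$ and $v(T^c)\notin qA$. Then $T^c$ is bad, and its row $j+1$ has a smaller sum than $Y$. This contradicts the choice of $T$. ∎

## 5. The irreducible summands of tensor space

**Proposition 4.** *If $W_\mu\ne0$, then $\mu$ is a hook partition and the singular vectors of $W_\mu$ form a line of weight $\mu^\natural$. In particular, $W_\mu$ is irreducible.*

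*Proof.* By Proposition 3, $B(\mu)\ne\varnothing$, so $\mu$ is a hook partition. Let $v\in W_\mu$ be a nonzero singular vector of some weight $\lambda$, scaled so that $v\in L\setminus qL$. We show that $\bar v\in\mathbb QH_\mu$.

Let $T$ be any word occurring in $\bar v$. By Proposition 3 it is a semistandard tableau of shape $\mu$ and weight $\lambda$. For $j\le m$, its letters $\le j$ lie in its first $j$ rows, so
$$\lambda_1+\dots+\lambda_j\le\mu_1+\dots+\mu_j\qquad(j\le m).\tag{8}$$

*Even letters.* Let $w$ be the lexicographically least word with $v(w)\ne0$. We claim that $w$ begins with $1^{\mu_1}2^{\mu_2}\cdots m^{\mu_m}$.

Otherwise, let $p$ be the first position where it differs from this word, and let $j$ be the letter expected there. By (8), all letters less than $j$ have already been used. Hence $w_p=i+1$ for some $i\ge j$. Let $w'$ be $w$ with this letter changed to $i$.

For each position $r$ with $w'_r=i$, let $w^{(r)}$ be $w'$ with that letter changed to $i+1$. By (1), the coefficient $(e_iv)(w')$ is a sum over these $r$ of terms $\pm q^{a_r}v(w^{(r)})$, with $a_r\in\mathbb Z$. The sign is $+$ for $r\le p$, because all earlier letters are even.

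* If $r>p$, then $w^{(r)}<w$, so the term vanishes.
* If $r=p$, then $w^{(r)}=w$.
* If $r<p$, then $i=j$ and both positions belong to the factor $S^{\mu_j}$. So $v(w^{(r)})=q^{r-p}v(w)$ by (3).

Thus $(e_iv)(w')$ is $v(w)$ times a nonempty sum of powers of $q$. This contradicts $e_iv=0$ and proves the claim.

The claim and (8) give $\lambda_j=\mu_j$ for $j\le m$. Hence $T$ agrees with $H_\mu$ in its first $m$ rows.

*Odd letters.* For $i>m$, the equation $e_iv=0$ gives $\tilde e_i\bar v=0$. Since $\tilde e_i$ is injective on the words it does not kill, $\tilde e_iT=0$.

Suppose $T\ne H_\mu$. Read $T$ backwards, so that the bottom row comes first and each row is read from left to right. Let the first box where $T$ differs from $H_\mu$ lie in column $c$. This box is below row $m$, so its row consists of distinct odd letters. Its entry is therefore $i+1$ for some $i\ge m+c$.

There is no box directly beneath it, since such a box would contain the smaller letter $m+c$. So all boxes read earlier lie in columns to the left of column $c$, and their entries are less than $m+c\le i$. Hence this $i+1$ is not cancelled in rule (b), and $\tilde e_iT\ne0$. This is a contradiction.

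We have shown that $\lambda=\mu^\natural$ and $\bar v\in\mathbb QH_\mu$. The space of singular vectors is spanned by weight vectors, so by (2) its dimension is at most one. Finally, $W_\mu$ is completely reducible, and each irreducible summand contains a nonzero singular vector. ∎

**Corollary 5.** *Every irreducible submodule $M$ of $V^{\otimes k}$ is isomorphic to $W_\mu$ for some hook partition $\mu$ of $k$.*

*Proof.* Since $V^{\otimes k}=S^{(1,\dots,1)}$, there is a greatest shape $\mu$ such that $S^\mu$ contains a copy $M'$ of $M$. For $\nu>\mu$, the orthogonal projection $M'\to S^\nu$ is $U$-linear and not injective, so it is zero. Thus $M'\subset W_\mu$, and equality holds by Proposition 4. ∎

## 6. The dimension count

Write $\nu\gtrdot\mu$ if the partition $\nu$ is obtained from the partition $\mu$ by adding one box.

**Lemma 6.** *For every partition $\mu$, we have $\sum_{\nu\gtrdot\mu}|B(\nu)|=N\,|B(\mu)|$.*

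*Proof.* Define three operators on formal sums of partitions. The operator $\partial$ removes one box in all possible ways. The operators $\Gamma$ and $\Gamma'$ add a horizontal strip, respectively a vertical strip, of any size $\ge0$ in all possible ways. Building a tableau one letter at a time gives
$$\sum_\mu|B(\mu)|\,\mu=(\Gamma')^n\,\Gamma^m\,\varnothing.$$

We claim that $\partial\Gamma=\Gamma\partial+\Gamma$. By transposition, the same identity then holds for $\Gamma'$. Since $\partial\varnothing=0$, it follows that $\partial$ multiplies the displayed sum by $m+n$, which is the lemma.

To prove the claim, recall that $\mu$ occurs in $\Gamma\kappa$ exactly when
$$\mu_1\ge\kappa_1\ge\mu_2\ge\kappa_2\ge\cdots.\tag{9}$$
The coefficient of $\mu$ in $\partial\Gamma\kappa$ counts the $j$ for which (9) holds after increasing $\mu_j$ by one. Its coefficient in $\Gamma\partial\kappa$ counts the $j$ for which (9) holds after decreasing $\kappa_j$ by one.

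If (9) holds, the second count is $\#\{j:\kappa_j>\mu_{j+1}\}$, and the first is one more. If (9) fails, both counts are $1$ when the only failure is a single $\mu_j=\kappa_j-1$, and both are $0$ otherwise. ∎

**Proposition 7.** *For every hook partition $\mu$, we have $\overline{W_\mu}=\mathbb QB(\mu)$.*

*Proof.* By Proposition 3 and (2), it suffices to show that $\dim W_\mu=|B(\mu)|$. This holds for the empty partition. Assume it for a hook partition $\mu$. We prove it for all $\nu\gtrdot\mu$, which suffices by induction.

Let $v=\sum_au_a\otimes a$ be a nonzero singular weight vector in $W_\mu\otimes V$. Let $b$ be the largest letter with $u_b\ne0$. The component of $e_iv$ along $b$ is a power of $q$ times $e_iu_b$. So $u_b$ is singular, and Proposition 4 gives $\operatorname{wt}v=\mu^\natural+\epsilon_b$.

In particular, the weight of $v$ determines $b$. The map $v\mapsto u_b$ therefore embeds the singular vectors of that weight into the singular line of $W_\mu$.

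By Corollary 5 and Proposition 4, $W_\mu\otimes V$ is thus a direct sum of modules isomorphic to $W_\nu$, with each $\nu$ occurring at most once and satisfying $\nu^\natural=\mu^\natural+\epsilon_b$ for some $b$. The coordinates of $\mu^\natural$ are the lengths of the first $m$ rows of $\mu$ and of the columns below them. Hence each such $\nu$ satisfies $\nu\gtrdot\mu$. Proposition 3 and Lemma 6 now give
$$N|B(\mu)|=\dim(W_\mu\otimes V)\le\sum_{\nu\gtrdot\mu}\dim W_\nu\le\sum_{\nu\gtrdot\mu}|B(\nu)|=N|B(\mu)|.$$
So $\dim W_\nu=|B(\nu)|$ for every $\nu\gtrdot\mu$. ∎

Equality in the first inequality also proves Pieri's rule, $W_\mu\otimes V\cong\bigoplus_{\nu\gtrdot\mu}W_\nu$.

**Proof of the Theorem.** Let $\mu$ be a hook partition. By Propositions 4 and 7, $W_\mu$ is irreducible of highest weight $\mu^\natural$, and its reduction is $\mathbb QB(\mu)$. By Lemmas 1 and 2, it lies in $\mathcal O_{\rm int}$ and has a polarizable crystal base with crystal $B(\mu)$.

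Tensor $W_\mu$ on the right with a one-dimensional module of weight $s\delta$ on which all $e_i,f_i$ vanish. Choose the sign of $\sigma$ on that module so that the highest weight vector of the product is fixed by $\sigma$. The product is $V(\mu^\natural+s\delta)$. The operators $e_i,f_i,t_i$ and the numbers $\langle h_i,\operatorname{wt}v\rangle$ are unchanged. So the product lies in $\mathcal O_{\rm int}$, and the same lattice, base and form serve for it.

It remains to write a given $\lambda\in\widetilde P$ as $\mu^\natural+s\delta$. The weight $\xi=\lambda+\lambda_N\delta$ lies in $\widetilde P$ and satisfies
$$\xi_1\ge\dots\ge\xi_m,\qquad \xi_{m+1}\ge\dots\ge\xi_N=0.$$
Let $r<n$ be the number of nonzero terms in the second list. Then $\xi_m\ge r$. For $r=0$ this is the condition $\langle h_m,\xi\rangle\ge0$, and for $r>0$ it is the other condition defining $\widetilde P$. So rows of lengths $\xi_1,\dots,\xi_m$, with columns of lengths $\xi_{m+1},\dots,\xi_{m+r}$ placed beneath them, form a hook partition $\mu$ with $\mu^\natural=\xi$. ∎

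## Appendix. Other readings

Nothing above depends on this appendix. It recalls, with the argument of [BKK, Theorem 4.4], why the choice of reading does not matter.

Say that a box precedes another if it is weakly above it and weakly to its right. An *admissible reading* lists the boxes in any order extending this partial order. Fix a semistandard tableau and an index $i$, and consider only the boxes containing $i$ or $i+1$. Two incomparable such boxes are opposite corners of a rectangle, with at least two rows and two columns, filled with these two letters.

For $i=m$ no such rectangle is semistandard. So all admissible readings list these boxes in the same order.

For $i<m$ such a rectangle is a row of $i$'s above a row of $(i+1)$'s. Group the boxes into blocks: the maximal two-row rectangles of this kind, and the remaining single boxes. Boxes in different blocks are comparable, and a box lying between two boxes of a rectangle belongs to that rectangle. Hence every admissible reading lists the blocks one after another, in the same order. Each rectangle cancels completely in rule (a), because each $i$ is read before the $i+1$ beneath it. So the box that is changed does not depend on the reading.

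For $i>m$, transpose the tableau, reverse the reading, and apply the same argument.
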